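\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Surplus Extraction by Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller who designs both a mechanism and what each bidder privately learns about his own valuation, and ask how much of the efficient surplus she can collect. With one-dimensional values and arbitrary downward-closed constraints, the worst-case share is exactly $\max_{t>0}(1-e^{-t})^2/t\approx0.407$. A geometric partition secures this share, and position auctions show that it is sharp. With multidimensional values no constant share can be guaranteed, even with unit demand and arbitrary lotteries. The worst-case share with $n$ bidders then lies between constant multiples of $(\log\log n)^{-1}$ and $(\log\log n)^{-2/3}$.
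\end{abstract}

\section{Introduction}

Sellers often decide what their customers can find out before they buy. An advertising platform chooses which audience statistics an advertiser sees. A government chooses which tests a firm may run on a tract before it is leased. Better information helps to put goods in the right hands, but it also gives buyers private information, for which they earn rents. This paper asks what share of the efficient surplus a seller can keep when she manages this tradeoff optimally.

Since Myerson (1981), auction theory has mostly taken the bidders' information as given. In that case optimal revenue can be an arbitrarily small share of the surplus. Bergemann and Pesendorfer (2007) let the seller also choose, for each bidder, an experiment about his own value whose result only he observes. Cai, Li and Wu (2024) show that this changes the worst case: a seller of one object always obtains a share $1-1/e$. Cai, Li and Wu (2025) obtain a share $3/5$ for many products and one unit-demand buyer. To our knowledge it has remained open whether a constant share survives in general allocation problems, where many bidders compete for many goods.

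Advertising positions are a useful example to keep in mind. The top position should go to one of the very few advertisers with the highest values, while the lowest positions are filled from a much wider group. For any one position the platform would like an advertiser to learn only whether he belongs to the relevant group. But he receives a single signal, and what he must know to compete for the top position earns him rents on all the others.

We answer the question for arbitrary feasibility constraints, assuming only that the seller can always exclude a bidder. The answer depends on the dimension of the bidders' valuations. If each valuation is a single number, the seller can always obtain the share
\begin{equation}\label{eq:alpha}
\alpha:=\max_{t>0}\frac{(1-e^{-t})^2}{t}\approx0.407 .
\end{equation}
She pools adjacent values into cells whose contributions to the bidder's expected value grow geometrically. The experiment does not depend on the constraint or on the other bidders, and truthful reporting is a dominant strategy. We also show that $\alpha$ is the best possible guarantee, already in position auctions with identical bidders. Binary signals suffice for the single-object guarantee, but in these auctions no bounded number of signals secures any positive share.

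If valuations are multidimensional, there is no constant guarantee. We construct markets with $n$ unit-demand bidders in which every choice of experiments and every randomized mechanism earns a share $O((\log\log n)^{-2/3})$. The decay really is doubly logarithmic: for arbitrary valuations, including those with complementarities, the seller can obtain a share $\Omega(1/\log\log n)$. We do not determine the exponent between $2/3$ and $1$.

Our work is part of the literature that combines mechanism design with Bayesian persuasion (Kamenica and Gentzkow, 2011). Bergemann and Pesendorfer (2007) for auctions, and Bergemann, Heumann and Morris (2022) for nonlinear pricing, show that optimal experiments are finite partitions. Their concern is the form of the optimum, while ours is its value. A seller can extract the whole surplus if she may charge before disclosing (see Es\H{o} and Szentes, 2007), if types are suitably correlated (Cr\'emer and McLean, 1988), or if she can secretly randomize over experiments (Kr\"ahmer, 2020). None of these instruments is available here.

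Methodologically, we borrow several tools. The one-dimensional mechanism resamples values within a cell, as in Hartline and Lucier (2015), and uses a randomly shifted geometric grid, a standard device in approximation algorithms (e.g., Goemans and Kleinberg, 1998). The multidimensional guarantee builds on the matching reductions of Bei and Huang (2011) and Hartline, Kleinberg and Malekian (2015), and on the telescoping over repeatedly squared supplies of D\"utting, Kesselheim and Lucier (2020). Using information to support a common price for different goods is the idea behind the uniform-pricing result of Cai, Li and Wu (2025). Our negative examples place values on widely separated scales, as do Briest, Chawla, Kleinberg and Weinberg (2015) and Hart and Nisan (2019).

Section~\ref{sec:model} sets out the model and Section~\ref{sec:pay} records a bound on payments. Section~\ref{sec:ill} explains the constant $\alpha$ through an example. Section~\ref{sec:main} treats one-dimensional values and Section~\ref{sec:multi} multidimensional values. Section~\ref{sec:end} closes with open questions. All proofs are in the Appendix.

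\section{Model}\label{sec:model}

A seller (she) faces $n$ bidders (each he). Bidder $i$ has a finite set $X_i$ of possible outcomes, which includes a null outcome $0$. The seller chooses an allocation from a nonempty set $\mathcal X\subseteq\prod_iX_i$. This set is \emph{downward closed}: replacing any coordinate of a feasible allocation by $0$ leaves it feasible. We discard outcomes that appear in no feasible allocation.

Bidder $i$ has a valuation $v_i:X_i\to\mathbb R_+$ with $v_i(0)=0$. Valuations are drawn independently from distributions $F_i$ with finite support. Bidders are risk neutral with quasilinear utility, and the seller has no costs. The efficient surplus, assumed positive, is
\[
\OPT:=\E\Big[\max_{x\in\mathcal X}\sum_iv_i(x_i)\Big].
\]

Nobody observes the valuations at the outset. For each bidder the seller publicly chooses an \emph{experiment}, which maps his own valuation to a distribution over an arbitrary space of signals. Signals are drawn independently, and each is seen only by the bidder concerned. The seller also chooses a \emph{mechanism}, which maps reported signals to a lottery over $\mathcal X$ and to payments. We require Bayesian incentive compatibility and interim individual rationality: after every signal, truthful reporting is optimal and yields a nonnegative expected payoff when the others are truthful. Let $\Rev$ be the supremum of expected revenue over all experiments and mechanisms.\footnote{Public randomization over experiments and mechanisms does not raise this supremum.} Clearly $\Rev\le\OPT$.

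We distinguish two classes of environments.
\begin{itemize}
\item \emph{One-dimensional values.} Outcomes are quantities or qualities, $X_i\subset\mathbb R_+$, and bidder $i$ values $x$ at $v_ix$ for a number $v_i\ge0$. A \emph{position auction} is the case in which slots of given qualities are assigned, at most one to each bidder.
\item \emph{Multidimensional values.} Valuations are unrestricted. An \emph{assignment market} is the case in which several goods are in limited supply and each bidder receives at most one unit of one good.
\end{itemize}

\section{Bidders' Payments}\label{sec:pay}

Suppose values are one-dimensional, and fix a bidder, an experiment and a mechanism. After signal $s$, let $\theta(s)$ be his expected value, $q(s)$ his expected quantity and $T(s)$ his expected payment. Define
\[
p(z):=\inf\{\theta(s):q(s)>z\}.
\]
The following form of Myerson's payment formula holds for any signal space.

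\begin{lemma}\label{lem:pay}
For every signal $s$, $\;T(s)\le\int_0^{q(s)}p(z)\,dz$.
\end{lemma}

Each increment of quantity is therefore sold for no more than the expected value of the most pessimistic bidder who buys it. Value that lies above this marginal bidder is lost to the seller, unless she pools it into his signal.

\section{Illustration: Value of Pooling}\label{sec:ill}

The calculations in this section are informal and are not used in the proofs. Take a unit mass of bidders. For $\ell=1,\dots,L$, a mass $A^{-\ell}$ has value $A^\ell$, and the rest have value $0$. We let $A$ be large and ignore terms that vanish with it. Supply is uncertain when the experiment is chosen: it will suffice for the top $y$ levels, for some $y\le L$. Each level contributes one unit of surplus, so the efficient surplus is $y$.

\paragraph{No information.} Every bidder is willing to pay $L$. Only a vanishing mass can be served, so revenue vanishes.

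\paragraph{Full information.} A price of $A^\ell$ attracts a mass of about $A^{-\ell}$. Revenue is about $1$, whatever the supply.

\paragraph{Pooling in blocks.} Count levels from the top and group them into blocks that end at $b_1<b_2<\cdots$. If $b_k\le y<b_{k+1}$, the seller can serve the first $k$ blocks at the mean value of block $k$. Nearly all her customers then belong to block $k$, so she earns about $b_k-b_{k-1}$.

\paragraph{Comparison.} Let the $b_k$ grow by a factor $e^t$. The seller's share is then
\[
\frac{b_k-b_{k-1}}{b_k}\cdot\frac{b_k}{y}.
\]
The first factor equals $1-e^{-t}$ and reflects the rents of the higher blocks. The second reflects unused supply, and averages $(1-e^{-t})/t$ when the grid is shifted at random. Coarser information improves the first factor and worsens the second. The best compromise gives \eqref{eq:alpha}, at the ratio $e^t=1+2t\approx3.51$. We next show that the same share is available in every one-dimensional environment, and that this example is essentially the worst one.

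\section{Main Characterization}\label{sec:main}

\subsection{The Guarantee}

Write a bidder's value as $Q(u)$, where his rank $u$ is uniform on $(0,1]$ and $Q$ is nonincreasing and left-continuous.\footnote{An experiment can generate the rank from the value by randomizing within atoms.} Let $W(u):=\int_0^uQ$ be the expected value contributed by ranks up to $u$. Let $t$ be the maximizer in \eqref{eq:alpha} and let $\xi$ be publicly drawn from the uniform distribution on $[0,1)$. The \emph{geometric partition} cuts the ranks at the points where $W$ first reaches $e^{t(k+\xi)}$, $k\in\mathbb Z$, and tells the bidder his cell.

\begin{proposition}\label{prop:lower}
In every environment with one-dimensional values, $\Rev\ge\alpha\,\OPT$. The seller obtains this share by giving each bidder the geometric partition and using a mechanism in which truthful reporting is a dominant strategy.
\end{proposition}

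The mechanism draws a fresh rank from each reported cell and allocates efficiently for these ranks, except that it excludes a bidder who lies beyond the last cut. Each bidder therefore faces the same competition as under the efficient rule. Whatever the constraint, that competition is a mixture of cutoffs in his own rank, which play the role of the uncertain supply in Section~\ref{sec:ill}. The geometric partition earns the share $\alpha$ against every cutoff, and hence against every mixture.

\subsection{The Worst Case}

The seller could tailor the experiments to the constraint, treat identical bidders differently, or pool values that are not adjacent. None of this improves her guarantee.

\begin{proposition}\label{prop:upper}
For every $\varepsilon>0$ and every integer $M$, there is a position auction with identically distributed values in which
\begin{enumerate}
\item[(i)] $\Rev\le(\alpha+\varepsilon)\OPT$; and
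\item[(ii)] experiments with at most $M$ signals each yield revenue at most $\varepsilon\,\OPT$.
\end{enumerate}
\end{proposition}

Together, Propositions~\ref{prop:lower} and~\ref{prop:upper} show that the infimum of $\Rev/\OPT$ over one-dimensional environments is exactly $\alpha$.

The idea is that any experiment behaves like a partition into blocks. Consider the successive peaks of the revenue curve that it induces. Each peak uses up its own portion of the bidder's expected value, so the running total of the peaks cannot exceed the surplus available above the corresponding price. These totals take the place of the $b_k$. We choose slot qualities so that every scale of $y$ matters equally, and then no sequence does better than a geometric one.

\subsection{Discussion of Assumptions}

Finite supports are only a convenience. Given priors with finite means, the seller can first replace each valuation by its conditional mean on a fine finite partition. This changes $\OPT$ arbitrarily little, so our lower bounds on $\Rev$ extend to such priors.

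Downward closure allows the seller to exclude one bidder without disturbing the others. It holds in multi-unit, position and combinatorial auctions, but not for a pure public good. It also matters that bidders may walk away after seeing their signals. Otherwise the seller would disclose everything, allocate efficiently, and collect all rents through entry fees.

\section{Multidimensional Values}\label{sec:multi}

When a valuation is a single number, pooled bidders agree on which outcomes are better. With several goods they need not agree, and pooling them destroys information about who should receive what.

\subsection{Failure of a Constant Guarantee}

\begin{proposition}\label{prop:imposs}
There is a constant $C$ such that, for every $n\ge3$, some assignment market with $n$ bidders has
\[
\Rev\le C(\ln\ln n)^{-2/3}\,\OPT .
\]
\end{proposition}

The market uses the levels of Section~\ref{sec:ill}, with one good for each level and a supply that matches the number of bidders expected there. Levels are the leaves of a tree, and a bidder's value for a good falls slowly with its distance from him in the tree. Scarcity forces the seller to serve a pool with goods no higher than its price level. If she pools only nearby levels, a neighboring pool's good is almost as attractive and far cheaper. If she pools distant levels, the match is poor, and the same temptation reappears one step up the tree.

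The difficulty in the proof is that lotteries allow the seller to make neighboring offers differ. We summarize each lottery by a concave function of distance. Up to a small error there are few such functions, so in a tree with enough branches most offers closely resemble a cheaper offer nearby.

\subsection{A General Guarantee}

\begin{proposition}\label{prop:general}
Let $J:=\lceil\log_2\log_4(4n)\rceil$. In every environment with $n$ bidders,
\[
\Rev\ge\frac{\OPT}{72J+48}.
\]
\end{proposition}

Here the seller sells tickets, each of which lets a bidder enter the efficient rule with a particular report. Suppose she targets only a fraction $1/R$ of the supply of tickets at bidders who value them. She can use the slack to add uninformative recommendations, diluting each signal until its price falls on a sparse grid. A bidder is then tempted only by tickets on far lower price scales. We show that the resulting rents are at most about the surplus attainable with a fraction $1/R^2$ of the supply. Revenue is thus at least a constant times the drop in surplus between $R$ and $R^2$, up to a small error. After $J$ squarings bidders are served so rarely that competition no longer matters, and a single price for each bidder suffices.

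\subsection{One Dimension vs Many}

Competition alone does not prevent the seller from keeping a constant share, by Proposition~\ref{prop:lower}. Neither do multidimensional values when there is one unit-demand buyer (Cai, Li and Wu, 2025). Proposition~\ref{prop:imposs} shows that the two together do. A lone buyer's signals can be diluted until they all support the same price. With many bidders, heavy dilution creates more demand for scarce goods than the seller can meet.

\section{Conclusion}\label{sec:end}

Control over information guarantees a seller the share $\alpha\approx0.407$ of the efficient surplus in every downward-closed environment with one-dimensional values, and no larger share can be guaranteed. With multidimensional values the guarantee tends to zero at a doubly logarithmic rate in the number of bidders.

Three questions remain. Propositions~\ref{prop:imposs} and~\ref{prop:general} leave the exponent of $\log\log n$ undetermined. We have not found the sharp share in narrower classes, such as auctions of a single object. Finally, our seller has no production costs, and we do not know whether $\alpha$ remains the right share when quality is costly.

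\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pay}]
Let $U(\theta):=\sup_s(\theta q(s)-T(s))^+$. This function is convex, nondecreasing and nonnegative. Incentive compatibility and individual rationality give $U(\theta(s))=\theta(s)q(s)-T(s)$, so $q(s)$ is a subgradient of $U$ at $\theta(s)$. If $\theta>p(z)$, some signal $s'$ has $\theta(s')<\theta$ and $q(s')>z$, so the right derivative satisfies $U'(\theta)>z$. Hence
\[
\theta(s)q(s)-T(s)\ge\int_0^{\theta(s)}U'(\theta)\,d\theta\ge\int_0^{q(s)}\big(\theta(s)-p(z)\big)\,dz. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\xi$ and a bidder with $W(1)>0$. Put $w_k:=e^{t(k+\xi)}$ and let $K$ be the largest $k$ with $w_k\le W(1)$. For $k\le K$ let $u_k$ be the least rank with $W(u_k)=w_k$. The cells are $I_k=(u_{k-1},u_k]$ for $k\le K$, together with the residual cell $(u_K,1]$. A bidder with $W(1)=0$ has only a residual cell. The mean value on $I_k$ is $\theta_k=(w_k-w_{k-1})/(u_k-u_{k-1})$. It is nonincreasing in $k$, and
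\begin{equation}\label{eq:cell}
u_k\theta_k\ge w_k-w_{k-1}=(1-e^{-t})w_k .
\end{equation}

\emph{The mechanism.} Fix an efficient allocation rule that is a function of the values. Each bidder's quantity under it is nondecreasing in his own value. The seller draws a rank uniformly from each reported cell, applies the rule to the corresponding values, and gives $0$ to every bidder who reported his residual cell. This is feasible by downward closure.

Given the others' reports, let $a_k$ be the bidder's expected quantity from reporting $I_k$, and put $a_{K+1}:=0$. Then $a_k$ is nonincreasing in $k$. Charge $\sum_{l=k}^K\theta_l(a_l-a_{l+1})$ for the report $I_k$ and nothing for the residual report. Reporting $I_k$ amounts to buying the increments $a_l-a_{l+1}$, $l\ge k$, at unit prices $\theta_l$. A truthful bidder buys every increment priced below his mean value and none priced above it. Truth-telling is therefore optimal and individually rational, whatever the others report.

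\emph{Revenue.} Under truthful reporting the resampled ranks are independent and uniform. Let $q^*(u)$ be the bidder's expected quantity under the efficient rule when his rank is $u$. Let $\bar a_l$ be the average of $q^*$ over $I_l$, with $\bar a_{K+1}:=0$. Increment $l$ is bought with probability $u_l$, so his expected payment is
\[
\sum_{l\le K}u_l\theta_l(\bar a_l-\bar a_{l+1}).
\]
His contribution to $\OPT$ is $\int_0^1Qq^*$. Both expressions are linear in $q^*$, which is a finite nonnegative combination of functions $\mathbf 1\{u\le c\}$ with $c\in(0,1]$. It suffices to treat one such function, whose contribution is $W(c)$.

Let $w_k$ be the largest grid point not exceeding $W(c)$. Then $u_k\le c$, so $\bar a_l=1$ for $l\le k$. The differences $\bar a_l-\bar a_{l+1}$ for $k\le l\le K$ are nonnegative and sum to one. By \eqref{eq:cell} the payment is at least $(1-e^{-t})w_k$. As $\xi$ varies, $\ln W(c)-\ln w_k$ is uniform on $[0,t)$. Thus $\E[w_k]=W(c)(1-e^{-t})/t$, and the expected payment is at least $\alpha W(c)$.
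\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix integers $A\ge3$ and $L\ge1$, and let $n=A^L$. Each bidder has level $\ell\in\{1,\dots,L\}$ and value $A^\ell$ with probability $A^{-\ell}$, and otherwise has value $0$. For $y=1,\dots,L$ put
\[
\omega_y:=\frac1{(y+3)(y+4)},\qquad\Gamma_y:=\sum_{y'=y}^L\omega_{y'}\le\frac1{y+3},\qquad\lambda_y:=A^{L-y},
\]
and let $\Gamma_{L+1}:=0$ and $\kappa:=A/(A-1)$. There are $n$ slots, and slot $k$ has quality $\sum_{y:A^y\ge k}\omega_y$.

\emph{Step 1: surplus.} We have $\OPT=\sum_y\omega_y\E[\text{sum of the $A^y$ highest values}]$. The expected number of bidders with level above $L-y$ is at most $A^y/(A-1)$. By Markov's inequality, with probability at least $(A-2)/(A-1)$ a given bidder has fewer than $A^y$ such rivals. In that event he is among the $A^y$ highest whenever his own level exceeds $L-y$. Each of these $y$ levels contributes $1$ to his expected value. Hence
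\begin{equation}\label{eq:opt}
\frac{\OPT}{n}\ge\frac{A-2}{A-1}\sum_{y=1}^Ly\,\omega_y=\frac{A-2}{A-1}\ln L-O(1).
\end{equation}

\emph{Step 2: separating the bidders.} Define the shadow cost $c(z):=\lambda_y$ for $z\in[\Gamma_{y+1},\Gamma_y)$. It is nondecreasing, so $\Phi(x):=\int_0^xc$ is convex. For $z$ in that interval exactly $A^y$ slots have quality above $z$. The values of $\Phi$ at the slot qualities therefore sum to $\sum_y\omega_y\lambda_yA^y\le n$. By Jensen's inequality, every mechanism satisfies $\sum_i\E[\Phi(q_i(s_i))]\le n$.

Fix a bidder and let $G(p):=\Pr(\theta(s)\ge p)$. Since $\Pr(q>z)\le G(p(z))$, Lemma~\ref{lem:pay} gives
\[
\E[T-\Phi(q)]\le\int\big(p(z)-c(z)\big)\Pr(q>z)\,dz\le\sum_{y=1}^L\omega_y\max_{p\ge\lambda_y}pG(p)=:\Pi ,
\]
where the integral is over $z$ with $\Pr(q>z)>0$. The maxima exist because $G$ is upper semicontinuous and vanishes above $A^L$. Total revenue is thus at most $n+\sum_i\Pi_i$. Jensen's inequality also gives, for $j=1,\dots,L$,
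\begin{equation}\label{eq:bayes}
\int_{\lambda_j/A}^\infty G(p)\,dp=\E(\theta-\lambda_j/A)^+\le\E(v-\lambda_j/A)^+\le j+1 .
\end{equation}

\emph{Step 3: the peaks of the revenue curve.} Let $r(j)$ be the maximum of $pG(p)$ over $[\lambda_j,A\lambda_j]$. Select a maximizer of $r$ over $\{1,\dots,L\}$. Having selected $j$, select a maximizer over $\{1,\dots,j-2\}$, and stop when this set is empty. List the selected indices as $j_1<\dots<j_m$, so that $j_1\le2$. Put $r_a:=r(j_a)$ and $r_0:=0$. Then $r_a$ is nondecreasing in $a$.

Given $y$, let $a$ be the largest index with $j_a\le y+1$. Either $a=m$ or $y\le j_{a+1}-2$, and in both cases $\max_{j\le y}r(j)\le r_a$. Therefore
\begin{equation}\label{eq:pi}
\Pi\le\sum_{a=1}^m(r_a-r_{a-1})\sum_{y\ge j_a-1}\omega_y\le\sum_{a=1}^m\frac{r_a-r_{a-1}}{j_a+2}.
\end{equation}
Let $p_a\in[\lambda_{j_a},A\lambda_{j_a}]$ attain $r_a$. Selected indices differ by at least two, so the intervals $(p_a/A,p_a]$ are disjoint. The integral of $G$ over the $a$-th interval is at least $r_a/\kappa$, and the first $a$ intervals lie above $\lambda_{j_a}/A$. By \eqref{eq:bayes},
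\[
b_a:=1+r_1+\dots+r_a\le\kappa(j_a+2).
\]
Put $b_0:=1$ and $g_a:=r_a/b_a=1-b_{a-1}/b_a$. By the definition of $\alpha$, we have $g_a^2\le\alpha\ln(b_a/b_{a-1})$. Starting from \eqref{eq:pi} and summing by parts,
\[
\frac\Pi\kappa\le\sum_{a=1}^m\frac{r_a-r_{a-1}}{b_a}=\sum_{a<m}g_ag_{a+1}+g_m\le\sum_{a=1}^mg_a^2+1\le\alpha\ln\big(\kappa(L+2)\big)+1 .
\]
With \eqref{eq:opt}, this gives $\limsup_{L\to\infty}\Rev/\OPT\le\alpha A/(A-2)$. Part (i) follows by taking $A$ large and then $L$ large.

\emph{Step 4: few signals.} Suppose the bidder has at most $M$ signals. Each nonzero maximum in $\Pi$ is attained at one of his posterior means $\theta\ge1$. For such a mean let $j$ be the least index with $\lambda_j\le\theta$. Integrating $G$ over $(\theta/A,\theta]$ and using \eqref{eq:bayes} gives $\theta G(\theta)\le\kappa(j+1)$. This mean is relevant only for $y\ge j$, and those $y$ have total weight at most $1/(j+3)$. So $\Pi\le\kappa M$, and revenue is at most $n(1+\kappa M)$. Part (ii) follows from \eqref{eq:opt} for large $L$.
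\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imposs}]
We use the one-dimensional case of a theorem of Bronshtein (1976). There is a constant $C_0$ such that, for every $\varepsilon\in(0,1/2]$, the concave $1$-Lipschitz functions from $[0,1]$ to $[0,1]$ can be divided into at most $\exp(C_0\varepsilon^{-1/2})$ classes, each of diameter at most $\varepsilon$ in the supremum norm.

Fix an integer $D\ge2$ and let $N$ be the number of classes for $\varepsilon=1/D$. Put
\[
B:=2ND^2,\qquad L:=B^D,\qquad A:=4D^2,\qquad n:=A^L .
\]
Number the leaves of the complete $B$-ary tree of height $D$ from left to right by $1,\dots,L$. Let $h(z,\ell)$ be the height of the lowest common ancestor of $z$ and $\ell$, with $h(\ell,\ell)=0$. Subtrees are intervals of leaves, so
\begin{equation}\label{eq:ultra}
h(z,\ell)=\max\{h(z,j),h(j,\ell)\}\qquad\text{whenever }z\le j\le\ell .
\end{equation}
There are $A^{L-z}$ units of good $z$, for $z=1,\dots,L$. Each bidder has level $\ell$ with probability $A^{-\ell}$, and then values good $z$ at $A^\ell(1-h(z,\ell)/D)$. With the remaining probability all his values are zero. We show that $\Rev\le(20/D)\,\OPT$.

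\emph{Step 1: surplus.} The number $Y$ of bidders at level $\ell$ has mean $m=A^{L-\ell}\ge1$ and variance at most $m$. Thus $\E\min\{Y,m\}=m-\frac12\E|Y-m|\ge m/2$. Giving good $\ell$ to bidders at level $\ell$ shows that $\OPT\ge nL/2$.

\emph{Step 2: minor signals.} Fix any experiments and any mechanism. After a bidder's signal $s$, let $x_s(z)$ be his probability of receiving good $z$ and $T_s$ his expected payment. Call $s$ \emph{minor} if $T_s<4$ or $DT_s\le\sum_zx_s(z)A^z$, and \emph{major} otherwise. By the supply constraints, expected payments after minor signals, summed over all bidders, are at most
\[
4n+\frac1D\sum_zA^zA^{L-z}\le\frac{2nL}{D}.
\]

\emph{Step 3: describing major signals.} Fix one bidder. For a major signal $s$, individual rationality gives $T_s\le A^L$. So there is a unique $j=j(s)\in\{1,\dots,L\}$ with $4A^{j-1}\le T_s<4A^j$. Since $s$ is major, $\sum_{z>j}x_s(z)\le DT_s/A^{j+1}\le1/D$. Define
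\[
V_s(\ell):=\sum_zx_s(z)\Big(1-\frac{h(z,\ell)}D\Big),\qquad
\psi_s(b):=\sum_{z\le j}x_s(z)\Big(1-\max\Big\{\frac{h(z,j)}D,b\Big\}\Big).
\]
Then $V_s(\ell)\in[0,1]$. The function $\psi_s:[0,1]\to[0,1]$ is concave and $1$-Lipschitz, with $\psi_s(1)=0$. By \eqref{eq:ultra},
\begin{equation}\label{eq:profile}
0\le V_s(\ell)-\psi_s\big(h(j,\ell)/D\big)\le1/D\qquad\text{for all }\ell\ge j .
\end{equation}

Let the \emph{color} of $s$ consist of the class of $\psi_s$ and the parity of $j(s)$. There are at most $2N$ colors. Let $J_c$ be the set of values $j(s)$ among major signals of color $c$. For each color $c$ and each internal node whose subtree meets $J_c$, mark the child whose subtree contains the least element of $J_c$ below that node. Call a leaf \emph{bad} if it lies in the subtree of a marked node, and \emph{good} otherwise. At most $2N$ of the $B$ children of any node are marked. So at most $D\cdot(2N/B)\cdot L=L/D$ leaves are bad.

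\emph{Step 4: a deviation.} Let $s$ be major with color $c$, and let $j=j(s)$. We find a deviation $s'$ with
\begin{equation}\label{eq:dev}
T_{s'}\le T_s/4\qquad\text{and}\qquad V_s(\ell)-V_{s'}(\ell)\le3/D\quad\text{for every good }\ell\ge j .
\end{equation}

Suppose first that $j=\min J_c$. Let $s'$ stand for not participating, so that $T_{s'}=0$ and $V_{s'}=0$. The child of the root containing $j$ is marked, so every good $\ell$ has $h(j,\ell)=D$. Now \eqref{eq:profile} gives \eqref{eq:dev}.

Otherwise let $j'$ be the largest element of $J_c$ below $j$, and let $s'$ be a signal of color $c$ with $j(s')=j'$. By parity $j'\le j-2$, so $T_{s'}<4A^{j-2}\le T_s/4$. Put $H:=h(j',j)$. If $H\ge2$, the subtree of height $H-1$ containing $j$ does not contain $j'$, so $j$ is its least element of $J_c$. The subtree of height $H-2$ containing $j$ therefore has a marked root. Hence every good $\ell$ has $h(j,\ell)\ge H-1$, and this holds trivially if $H=1$. For good $\ell\ge j$, \eqref{eq:ultra} now gives $0\le h(j',\ell)-h(j,\ell)\le1$. The functions $\psi_s$ and $\psi_{s'}$ are $1$-Lipschitz and within $1/D$ of each other, so by \eqref{eq:profile}
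\[
V_{s'}(\ell)\ge\psi_{s'}\big(h(j',\ell)/D\big)\ge\psi_s\big(h(j,\ell)/D\big)-2/D\ge V_s(\ell)-3/D .
\]

\emph{Step 5: revenue.} The deviation to $s'$ is unprofitable, so
\[
T_s-T_{s'}\le\sum_{\ell=1}^L\Pr(\ell\mid s)A^\ell\big(V_s(\ell)-V_{s'}(\ell)\big).
\]
The levels $\ell<j$ contribute at most $A^{j-1}\le T_s/4$ to the right side. With \eqref{eq:dev} we obtain
\[
\frac{T_s}2\le\sum_{\ell=1}^L\Pr(\ell\mid s)A^\ell\Big(\frac3D+\mathbf 1\{\ell\text{ is bad}\}\Big).
\]
The set of bad leaves does not depend on $s$, and $\E[\Pr(\ell\mid s)]A^\ell=1$. So the bidder's expected payment after major signals is at most $8L/D$. With Step 2, $\Rev\le10nL/D\le(20/D)\,\OPT$.

Finally, $\ln\ln A^L=D\ln(2ND^2)+\ln\ln A\le C_1D^{3/2}$ for a constant $C_1$. Given any large $n$, take $D=\lfloor(\ln\ln n/C_1)^{2/3}\rfloor$ and add $n-A^L$ bidders whose values are zero. They pay nothing, and the bounds above are unaffected. Smaller $n$ are covered by enlarging $C$, since $\Rev\le\OPT$.
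\end{proof}

The proof of Proposition~\ref{prop:general} uses one more lemma. A \emph{ticket system} consists of finite sets $Z_i$, probability distributions $\mu_i$ on $Z_i$, and a map $\chi:\prod_iZ_i\to\mathcal X$. The value of ticket $z$ to bidder $i$ with valuation $v$ is
\[
k_i(v,z):=\E\big[v(\chi_i(z,z_{-i}))\big],
\]
where the other tickets are drawn independently from the $\mu_j$. Given an experiment, let $\bar k_i(s,z):=\E[k_i(v,z)\mid s]$. We omit the index $i$ when treating one bidder.

\begin{lemma}\label{lem:ticket}
Fix a ticket system. Suppose that each bidder has a finite experiment and a set of tickets $Y\subseteq Z$ such that each $z\in Y$ is also the name of a signal, sent with probability $m_z\in(0,\mu(z)]$. Suppose also that there are numbers $r_z>0$ such that, for all $z\in Y$,
\[
\bar k(z,z)>r_z,\qquad\text{and}\qquad\bar k(z,z)-\bar k(z,z')>r_z\quad\text{for all }z'\in Y\text{ with }r_{z'}<r_z .
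\]
Then there is a mechanism in which each bidder pays at least $\frac12\sum_{z\in Y}m_zr_z$ in expectation.
\end{lemma}

\begin{proof}
For one bidder, choose $y(s,z)\ge0$, $z\in Y$, to maximize $\sum_{s,z}y(s,z)(\bar k(s,z)-r_z)$ subject to $\sum_zy(s,z)\le\Pr(s)$ and $\sum_sy(s,z)\le m_z$. Let $U_s\ge0$ and $d_z\ge0$ be optimal dual variables. Then $\bar k(s,z)-r_z-d_z\le U_s$, with equality if $y(s,z)>0$. A bidder who reports $s$ receives ticket $z$ with probability $y(s,z)/\Pr(s)$ and pays $r_z+d_z$ for it. If $U_s>0$, complementary slackness implies that he always receives a ticket. So after signal $s$ the truth yields $U_s\ge0$, and no report yields more.

A bidder who receives no ticket is represented by a dummy ticket, drawn in proportion to the unsold supply $\mu(z)-\sum_sy(s,z)$, where $y(s,z):=0$ for $z\notin Y$. The seller applies $\chi$ and replaces the outcomes of the dummies by $0$. Under truthful reporting the tickets are independent with laws $\mu_i$. Their values are therefore given by $k_i$, and the mechanism is incentive compatible and individually rational.

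If $d_z>0$, ticket $z$ is sold with probability $m_z$ at a price of at least $r_z$. So the bidder's expected payment is at least $\sum_{z:d_z>0}m_zr_z$. If $d_z=0$, then $U_z\ge\bar k(z,z)-r_z$. By hypothesis, after signal $z$ the bidder then always buys a ticket, and never one with $r_{z'}<r_z$. So his expected payment is also at least $\sum_{z:d_z=0}m_zr_z$. Averaging the two bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
We first describe the experiments. Let $\pi(v,z)\ge0$, $z\in Y$, have total mass at most $1/2$ and satisfy $\sum_z\pi(v,z)\le F(v)$. Let positive numbers $m_z\ge\sum_v\pi(v,z)$ satisfy $\sum_zm_z\le1$. The \emph{dilution} of $\pi$ to $(m_z)$ sends signal $z$ to valuation $v$ with probability $\pi(v,z)/F(v)$. On the remaining event it sends signals independently of $v$, using one extra null signal, so that $z$ has total probability $m_z$. That event has probability at least $1/2$. Hence for every function $g\ge0$,
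\begin{equation}\label{eq:dilute}
0\le\E[g(v)\mid z]-\frac1{m_z}\sum_v\pi(v,z)g(v)\le2\,\E[g(v)].
\end{equation}

Take the ticket system in which $Z_i$ is the support of $F_i$, $\mu_i=F_i$, and $\chi$ is an efficient rule. For $R\ge1$ define
\[
f_i(R):=\max\Big\{\sum_{v,z}\pi(v,z)k_i(v,z):\ \pi\ge0,\ \sum_z\pi(v,z)\le F_i(v),\ \sum_v\pi(v,z)\le\frac{\mu_i(z)}R\Big\},
\]
and let $S(R):=\sum_if_i(R)$. The function $S$ is nonincreasing. Choosing $\pi(v,v)=F_i(v)/R$ shows that $S(R)\ge\OPT/R$.

\emph{Step 1: for $R\ge4$, $\;12\,\Rev\ge S(R)-(1+1/R)S(R^2)$.} Fix a bidder and put $\varphi:=f(R^2)$. By linear programming duality there are $U(v)\ge0$ and $p_z\ge0$ with
\[
k(v,z)\le U(v)+p_z,\qquad\varphi=\E[U(v)]+\frac1{R^2}\sum_z\mu(z)p_z .
\]
Let $\pi$ attain $f(R)$ and put
\[
\gamma_z:=\frac1{\mu(z)}\sum_v\pi(v,z)\big(k(v,z)-U(v)\big),
\qquad\text{so that}\qquad\sum_z\mu(z)\gamma_z\ge f(R)-\E[U(v)].
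\]
Keep the tickets with $\gamma_z>\max\{p_z/R^2,\varphi/R\}$. The others contribute at most $\varphi-\E[U(v)]+\varphi/R$ to the last sum. For a kept ticket let $\rho_z$ be the integer power of $R$ in $[\gamma_z,R\gamma_z)$. Divide the kept tickets into three groups according to the exponent of $\rho_z$ modulo $3$. One group $Y$ satisfies
\begin{equation}\label{eq:group}
\sum_{z\in Y}\mu(z)\gamma_z\ge\tfrac13\big(f(R)-(1+1/R)\varphi\big).
\end{equation}

For $z\in Y$ put $m_z:=\mu(z)\gamma_z/\rho_z\in(\mu(z)/R,\mu(z)]$ and $r_z:=\rho_z/2$. Restrict $\pi$ to $Y$ and dilute it to $(m_z)$. This is possible because $\sum_v\pi(v,z)\le\mu(z)/R$. By \eqref{eq:dilute} and $\E[U(v)]\le\varphi$,
\[
\bar k(z,z)\ge\rho_z>r_z,\qquad\bar k(z,z)-\E[U(v)\mid z]\ge\rho_z-2\varphi .
\]
If $z'\in Y$ has $r_{z'}<r_z$, then $\gamma_{z'}\le\rho_{z'}\le\rho_z/R^3$. Since $z'$ was kept, $p_{z'}<\rho_z/R$ and $\varphi<\rho_z/R^2$. Also $\bar k(z,z')\le\E[U(v)\mid z]+p_{z'}$. Therefore
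\[
\bar k(z,z)-\bar k(z,z')\ge\rho_z\Big(1-\frac2{R^2}-\frac1R\Big)>r_z .
\]
By Lemma~\ref{lem:ticket}, each bidder can be made to pay at least $\frac14\sum_{z\in Y}\mu(z)\gamma_z$. Summing \eqref{eq:group} over bidders proves the claim.

\emph{Step 2: for $R\ge4n$, $\;8\,\Rev\ge S(R)$.} Fix a bidder, let $\pi$ attain $f(R)$, and let $x(v)\in X_i$ be a favorite outcome of valuation $v$. Put
\[
\pi'(v,x):=\mathbf 1\{x=x(v)\}\sum_z\pi(v,z),\qquad a_x:=\sum_v\pi'(v,x),\qquad V_x:=\sum_v\pi'(v,x)v(x).
\]
Then $\sum_xa_x\le1/(4n)$ and $V:=\sum_xV_x\ge f(R)$. Let $\tau:=2nV$ and $Y:=\{x:V_x>\tau a_x\}$, which is empty if $V=0$. Outcomes outside $Y$ contribute at most $\tau/(4n)=V/2$ to $V$. For $x\in Y$ put $m_x:=V_x/\tau>a_x$, so that $\sum_{x\in Y}m_x\le1/(2n)$. Restrict $\pi'$ to $Y$ and dilute it to $(m_x)$.

Now use a different ticket system. The bidder's tickets are $Y\cup\{0\}$, where $x\in Y$ has probability $m_x$. If exactly one bidder holds a nonzero ticket, he receives the outcome it names. In all other cases a bidder receives $0$. This is feasible by downward closure. All of a bidder's rivals hold $0$ with probability above $1/2$, so \eqref{eq:dilute} gives $\bar k(x,x)>\tau/2$. Lemma~\ref{lem:ticket} applies with $r_x=\tau/2$ for every $x\in Y$. The bidder pays at least $\frac14\sum_{x\in Y}V_x\ge f(R)/8$.

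\emph{Step 3: telescoping.} Let $R_j:=4^{2^j}$. Then $R_{j+1}=R_j^2$, $R_J\ge4n$ and $\sum_j1/R_j\le1/3$. Sum Step 1 over $R_0,\dots,R_{J-1}$ and apply Step 2 to $R_J$:
\[
12J\,\Rev\ge S(4)-S(R_J)-\tfrac13S(4)\ge\tfrac16\OPT-8\,\Rev .
\]
Rearranging gives the result.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}
\item Bei, X. and Z. Huang (2011). Bayesian incentive compatibility via fractional assignments. \emph{Proceedings of SODA}.
\item Bergemann, D., T. Heumann and S. Morris (2022). Screening with persuasion. arXiv:2212.03360.
\item Bergemann, D. and M. Pesendorfer (2007). Information structures in optimal auctions. \emph{Journal of Economic Theory} 137.
\item Briest, P., S. Chawla, R. Kleinberg and S. M. Weinberg (2015). Pricing lotteries. \emph{Journal of Economic Theory} 156.
\item Bronshtein, E. M. (1976). $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Mathematical Journal} 17.
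\item Cai, Y., Y. Li and J. Wu (2024). Algorithmic information disclosure in optimal auctions. arXiv:2403.08145.
\item Cai, Y., Y. Li and J. Wu (2025). Multi-dimensional screening with endogenous information disclosure. arXiv:2502.17809, revised version.
\item Cr\'emer, J. and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56.
\item D\"utting, P., T. Kesselheim and B. Lucier (2020). An $O(\log\log m)$ prophet inequality for subadditive combinatorial auctions. \emph{Proceedings of FOCS}.
\item Es\H{o}, P. and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. \emph{Review of Economic Studies} 74.
\item Goemans, M. and J. Kleinberg (1998). An improved approximation ratio for the minimum latency problem. \emph{Mathematical Programming} 82.
\item Hart, S. and N. Nisan (2019). Selling multiple correlated goods: Revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183.
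\item Hartline, J., R. Kleinberg and A. Malekian (2015). Bayesian incentive compatibility via matchings. \emph{Games and Economic Behavior} 92.
\item Hartline, J. and B. Lucier (2015). Non-optimal mechanism design. \emph{American Economic Review} 105.
\item Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
\item Kr\"ahmer, D. (2020). Information disclosure and full surplus extraction in mechanism design. \emph{Journal of Economic Theory} 187.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\end{list}

\end{document}
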